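\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\z}{\mathbb Z}

\begin{document}

\title{On the Removal Lemma for Systems of Equations over Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a removal lemma for all cosets of closed subgroups of a product of $m$ compact groups, with no commutativity and no determinantal condition. The measure removed is at most that in the simplex removal lemma with $m$ parts, up to a factor $2m$. Up to this factor the bound is optimal, even for integer systems over cyclic groups. We also show that the removal lemma does not extend to arbitrary equations over nonabelian groups. It fails for a fixed equation in four unknowns whose solutions are evenly distributed in every finite group.
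\end{abstract}

\section{Introduction}

Green \cite{Green} proved that if subsets $X_1,\ldots,X_m$ of an abelian group of order $n$ support only $o(n^{m-1})$ solutions of
$$
x_1+\cdots+x_m=0,
$$
then some $o(n)$ of their elements meet all these solutions. This is an arithmetic counterpart of the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RuSz}.

Shapira \cite{Shapira} and Kr\'al', Serra and Vena \cite{KSV12} obtained the corresponding statement for linear systems over finite fields. Kr\'al', Serra and Vena \cite[Theorem 1]{KSV13} then proved it for integer systems $Ax=b$ of $k$ equations over a finite abelian group. They assumed that the order of the group is coprime with the \emph{determinantal} $d_k(A)$, the greatest common divisor of the $k\times k$ minors of $A$. Vena \cite[Theorems 2 and 4]{Vena} removed this assumption, and his theorem covers every coset of a subgroup of a product of finite abelian groups. Following work of Candela and Sisask \cite{CS} on the circle, Candela, Szegedy and Vena \cite{CSV} treated compact abelian groups, assuming that $d_k(A)=1$ and with constants depending on $A$. For nonabelian finite groups, the removal lemma was proved in \cite{KSV09} for the equation $x_1\cdots x_m=b$ and for the systems called there strongly graph representable.

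We address three questions left by these results. Is commutativity needed in Vena's theorem? What is the best relation between the number of solutions and the number of elements removed? Does every system of equations over a finite group satisfy a removal lemma?

Our bounds are expressed through the following function. An \emph{$m$--partite hypergraph} $K$ consists of finite nonempty sets $V_1,\ldots,V_m$ and of edge sets $E_i\subset\prod_{j\ne i}V_j$, $i\in[1,m]$. For $v\in\prod_jV_j$, let $v^{(i)}$ denote $v$ with its $i$--th entry deleted. We call $v$ a \emph{simplex} if $v^{(i)}\in E_i$ for all $i$, and we write $t(K)$ for the proportion of the $v$ which are simplices. A \emph{cover} is a family of sets $F_i\subset E_i$ such that every simplex $v$ has $v^{(i)}\in F_i$ for some $i$. Its \emph{cost} is $\sum_i|F_i|/\prod_{j\ne i}|V_j|$. Let $\tau(K)$ be the least cost of a cover, and set
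$$
\rho_m(\delta)=\sup\{\tau(K):\ K\text{ is $m$--partite and }t(K)\le\delta\}.
$$

All compact spaces in this paper are Hausdorff, and finite groups are included among the compact ones. If $S$ is a coset of a closed subgroup of $G_1\times\cdots\times G_m$, we write $\mu_S$ for its Haar probability measure, $S_i$ for its projection to $G_i$, and $\mu_i$ for the projection of $\mu_S$, which is the Haar probability measure of the coset $S_i$. The elements of $S$ are called \emph{solutions}. Our first theorem answers the first question.

\begin{theorem}\label{t.main}
Let $m\ge2$ and $\epsilon>0$. The following holds for some $\delta>0$ depending only on $\epsilon$ and $m$, and in fact for every $\delta>0$ with $2m\rho_m(\delta)<\epsilon$.

Let $G_1,\ldots,G_m$ be compact groups and let $S$ be a coset of a closed subgroup of $G_1\times\cdots\times G_m$. If $X_i\subset G_i$ are Borel sets with
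$$
\mu_S\big(S\cap(X_1\times\cdots\times X_m)\big)\le\delta,
$$
then there are Borel sets $X_i'\subset X_i\cap S_i$ with $\sum_i\mu_i(X_i')\le\epsilon$ such that $\prod_i(X_i\setminus X_i')$ contains no solution.
\end{theorem}

For finite groups this says that $o(|S|)$ solutions can always be destroyed by deleting $o(|S_i|)$ elements from each $X_i$. The theorem applies to every solvable system $\varphi(x)=b\,\psi(x)$, where $\varphi$ and $\psi$ are continuous homomorphisms from $G^m$ to a compact group. For finite abelian groups the existence of $\delta$ is Vena's theorem. To our knowledge, the nonabelian case and the bound are new. So is the case of compact abelian groups with an arbitrary matrix and with $\delta$ independent of the matrix.

The bound is optimal up to the factor $2m$, already under the hypotheses of \cite{KSV13}.

\begin{theorem}\label{t.sharp}
Let $m\ge3$, $\delta>0$ and $\epsilon<\rho_m(\delta)$. There are an integer $n$, an integer $(m-2)\times m$ matrix $A$ with $d_{m-2}(A)=1$, and sets $X_1,\ldots,X_m\subset\z_n$ with the following property. At most $\delta n^2$ of the $n^2$ solutions of $Ax=0$ lie in $\prod_iX_i$, but any sets $X_i'\subset X_i$ whose removal destroys them satisfy $\sum_i|X_i'|>\epsilon n$.
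\end{theorem}

Thus the best bound for cyclic groups, the best bound for all compact groups and the best bound for hypergraphs lie within a factor $2m$ of each other. We do not determine the order of $\rho_m$ itself. For $m=3$ this is the problem of finding the true bound in the triangle removal lemma; see Fox \cite{Fox}.

The answer to the third question is negative. Call a word \emph{primitive} if it belongs to a free basis of the free group. If $w$ is a primitive word in three letters, then in every group of order $n$ the equation
\begin{equation}\label{eq:word}
x_4=w(x_1,x_2,x_3)
\end{equation}
has exactly $n^3$ solutions, and each unknown takes each value in exactly $n^2$ of them. So the solutions are as numerous as the determinantal condition guarantees in the abelian case, and they are evenly spread.

\begin{theorem}\label{t.false}
There is a primitive word $w$ with the following property. For every $\delta>0$ there are a metabelian group $G$, of order $n$ a power of $5$, and sets $X_1,\ldots,X_4\subset G$ such that \eqref{eq:word} has at most $\delta n^3$ solutions in $\prod_iX_i$, but any sets $X_i'\subset X_i$ whose removal destroys them satisfy $\sum_i|X_i'|\ge(\frac12-\delta)n$.
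\end{theorem}

The only deep result we use is the simplex removal lemma of Gowers \cite{Gowers} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS,RoSk}. The partite form below follows from \cite[Theorem 1.13]{Tao}.

\begin{theorem}\label{t.simplex}
For every $m\ge2$, we have $\rho_m(\delta)\to0$ as $\delta\to0$.
\end{theorem}

The encoding of arithmetic configurations by simplices goes back to Frankl and R\"odl \cite{FR} and Solymosi \cite{Solymosi}. The return from deleted edges to deleted elements by averaging comes from \cite{KSV09} and from the symmetry preserving removal lemma of Szegedy \cite{Szegedy}, which was extended to compact groups in \cite{CSV}. What differs here is the hypergraph. In \cite{KSV13} and \cite{Vena} it is built after the system has been enlarged and brought to a special form. We take as its $i$--th vertex class the group of homogeneous solutions with trivial $i$--th coordinate. All that is needed of these groups is that they are normal.

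Section \ref{s.weights} adapts Theorem \ref{t.simplex} to weights and to an extra parameter. Section \ref{s.invariant} contains the key step, a removal lemma for sets invariant under normal subgroups. Theorems \ref{t.main} and \ref{t.sharp} are proved in Sections \ref{s.main} and \ref{s.sharp}. The last section deals with equations whose solutions do not form a coset, and proves Theorem \ref{t.false}.

\section{Weighted hypergraphs}\label{s.weights}

Throughout, $m\ge2$. A \emph{weighted} $m$--partite hypergraph has a probability measure on each $V_j$. The density $t(K)$ and the cost of a cover are then computed with the product measures. Weights do not change the function $\rho_m$.

\begin{lemma}\label{l.blowup}
Let $K$ be a weighted $m$--partite hypergraph and let $0<\eta<1$. For all sufficiently large $n_1,\ldots,n_m$ there is an unweighted hypergraph $K^*$ with parts of these sizes such that $t(K^*)\le t(K)$ and $\tau(K^*)\ge(1-\eta)\tau(K)$. In particular, $\tau(K)\le\rho_m(t(K))$.
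\end{lemma}

\begin{proof}
A simplex through a vertex of weight zero can be covered by an edge of cost zero. Hence we may delete such vertices without changing $t$ or $\tau$.

Replace each $v\in V_j$, of weight $p(v)$, by $\lfloor n_jp(v)\rfloor$ copies, and add isolated vertices to reach $n_j$ vertices. The edges of $K^*$ are all the copies of edges of $K$. Then $t(K^*)\le t(K)$. If the $n_j$ are large, an edge $e\in E_i$ of weight $p(e)$ has at least $(1-\eta)p(e)\prod_{j\ne i}n_j$ copies.

Let $(F_i^*)$ be an optimal cover of $K^*$. Choose one copy of each vertex of $K$, uniformly and independently, and let $F_i$ consist of the edges of $E_i$ whose chosen copy lies in $F_i^*$. Then $(F_i)$ is a cover of $K$, and its expected cost is at most $\tau(K^*)/(1-\eta)$.
\end{proof}

\begin{lemma}\label{l.scale}
For $\delta>0$ and $t\ge0$ we have $\rho_m(t)\le\max\{1,t/\delta\}\,\rho_m(\delta)$.
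\end{lemma}

\begin{proof}
Since $\rho_m$ is nondecreasing, we may assume that $\lambda=\delta/t<1$. Let $t(K)\le t$. Form $K'$ by multiplying the weights in $V_1$ by $\lambda$ and adding to $V_1$ an isolated vertex of weight $1-\lambda$. Then $t(K')\le\delta$. The two hypergraphs have the same covers, and the cost of each edge has been multiplied by $\lambda$ or by $1$. By Lemma \ref{l.blowup}, $\lambda\tau(K)\le\tau(K')\le\rho_m(\delta)$.
\end{proof}

Now let $V_0,V_1,\ldots,V_m$ be arbitrary probability spaces, and let $P$ be the product measure on the product $\sigma$--algebra of $V_0\times\cdots\times V_m$. An \emph{$i$--cylinder} is a measurable set whose indicator function does not depend on the coordinate in $V_i$. The next lemma is a version of the measurable removal lemma in \cite[Section 2]{CSV}, with $V_0$ as an additional parameter. As there, the proof approximates by boxes.

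\begin{lemma}\label{l.param}
Let $\delta>0$ and $\epsilon>2\rho_m(\delta)$. For $i\in[1,m]$ let $E_i$ be an $i$--cylinder, and suppose that $P(\bigcap_iE_i)\le\delta$. Then there are $i$--cylinders $F_i$, $i\in[1,m]$, with $\bigcap_iE_i\subset\bigcup_iF_i$ and $\sum_iP(F_i)\le\epsilon$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$. Choose $i$--cylinders $E_i^*$ which are finite unions of measurable boxes and satisfy $P(E_i\triangle E_i^*)\le\gamma$. Choose finite measurable partitions $\mathcal P_j$ of the $V_j$ such that every $E_i^*$ is a union of products of cells.

Each cell $c\in\mathcal P_0$ defines a weighted hypergraph $K_c$ with parts $\mathcal P_1,\ldots,\mathcal P_m$, whose $i$--th edge set is the section of $E_i^*$ over $c$. Writing $p(c)$ for the measure of $c$, we have
$$
\sum_cp(c)\,t(K_c)=P\Big(\bigcap_iE_i^*\Big)\le\delta+m\gamma.
$$
By Lemmas \ref{l.blowup} and \ref{l.scale}, $\tau(K_c)\le(1+t(K_c)/\delta)\rho_m(\delta)$. Using an optimal cover of $K_c$ over each cell $c$, we obtain $i$--cylinders $F_i^*$ with $\bigcap_iE_i^*\subset\bigcup_iF_i^*$ and
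$$
\sum_iP(F_i^*)=\sum_cp(c)\tau(K_c)\le(2+m\gamma/\delta)\rho_m(\delta).
$$
If $\gamma$ is small enough, the sets $F_i=F_i^*\cup(E_i\setminus E_i^*)$ are as required.
\end{proof}

\section{Invariant sets}\label{s.invariant}

We recall two standard facts on the Baire $\sigma$--algebra of a compact space, that is, the $\sigma$--algebra generated by the continuous real functions. Continuous maps between compact spaces are Baire measurable. Moreover, by the Stone--Weierstrass theorem, the Baire $\sigma$--algebra of a finite product is the product of those of the factors. These facts justify our uses of Fubini's theorem. For finite groups and spaces, the approximations at the beginning and at the end of the next proof can be skipped.

\begin{lemma}\label{l.key}
Let $\delta>0$ and $\epsilon>2m\rho_m(\delta)$. Let a compact group $\Gamma$ act continuously on a compact space $\Omega$, preserving a regular Borel probability measure $\mu$. Let $N_1,\ldots,N_m$ be closed normal subgroups of $\Gamma$.

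If $Y_i\subset\Omega$ is an $N_i$--invariant Borel set for each $i$, and $\mu(\bigcap_iY_i)\le\delta$, then there are compact $N_i$--invariant sets $C_i\subset Y_i$ with
$$
\sum_i\mu(Y_i\setminus C_i)\le\epsilon\quad\text{and}\quad\bigcap_iC_i=\emptyset.
$$
\end{lemma}

\begin{proof}
Fix $\gamma>0$. We first pass to Baire sets. Choose a continuous real function $f_i$ with $\|f_i-1_{Y_i}\|_1\le\gamma$. Its average $\bar f_i(y)=\int_{N_i}f_i(gy)\,dg$ is continuous and $N_i$--invariant. As $Y_i$ and $\mu$ are invariant, we also have $\|\bar f_i-1_{Y_i}\|_1\le\gamma$. Hence $Y_i^*=\{\bar f_i\ge1/2\}$ is an $N_i$--invariant Baire set with $\mu(Y_i\triangle Y_i^*)\le2\gamma$. It follows that
$$
\mu\Big(\bigcap_iY_i^*\Big)\le\delta':=\delta+2m\gamma.
$$

We now construct the hypergraph. Let
$$
W=\Omega\times N_1\times\cdots\times N_m,
$$
with its Baire $\sigma$--algebra and the product $P$ of $\mu$ and the Haar probability measures. For $h=(h_1,\ldots,h_m)$ write $[h]=h_1h_2\cdots h_m$, and set
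$$
E_i=\{(x,h)\in W:\ [h]x\in Y_i^*\}.
$$

\begin{claim}\label{c.one}
Each $E_i$ is an $i$--cylinder, and $P(\bigcap_iE_i)\le\delta'$.
\end{claim}

\begin{proof}
With $a=h_1\cdots h_{i-1}$ we have
$$
[h]x=(ah_ia^{-1})\,a\,h_{i+1}\cdots h_mx.
$$
Since $ah_ia^{-1}\in N_i$ and $Y_i^*$ is $N_i$--invariant, membership of this point in $Y_i^*$ does not depend on $h_i$. For each fixed $h$ the map $x\mapsto[h]x$ preserves $\mu$, so $P(\bigcap_iE_i)=\mu(\bigcap_iY_i^*)$.
\end{proof}

By Lemma \ref{l.param} there are $i$--cylinders $F_i$ such that $\bigcap_iE_i\subset\bigcup_iF_i$ and $\sum_iP(F_i)\le2\rho_m(\delta')+\gamma$. To return to $\Omega$, we measure how much of the fibre over a point $y$ lies in $F_i$:
$$
r_i(y)=\int_{N_1\times\cdots\times N_m}1_{F_i}\big([h]^{-1}y,\,h\big)\,dh.
$$
This is a Baire function, defined at every point of $\Omega$.

\begin{claim}\label{c.two}
The function $r_i$ is $N_i$--invariant and $\int r_i\,d\mu=P(F_i)$. Moreover, $\sum_ir_i(y)\ge1$ for every $y\in\bigcap_iY_i^*$.
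\end{claim}

\begin{proof}
Let $g\in N_i$. Given $h$, put $a=h_1\cdots h_{i-1}$, and let $h'$ be obtained from $h$ by replacing $h_i$ with $(a^{-1}g^{-1}a)h_i\in N_i$. Then $[h']=g^{-1}[h]$, so $[h]^{-1}gy=[h']^{-1}y$. As $F_i$ is an $i$--cylinder,
$$
1_{F_i}\big([h]^{-1}gy,\,h\big)=1_{F_i}\big([h']^{-1}y,\,h'\big).
$$
When the other coordinates are fixed, $h_i\mapsto h_i'$ is a translation of $N_i$. Integrating, we get $r_i(gy)=r_i(y)$.

The value of $\int r_i\,d\mu$ follows by integrating first in $y$ and using the invariance of $\mu$. Finally, if $y\in\bigcap_iY_i^*$, then for every $h$ the point $([h]^{-1}y,h)$ lies in $\bigcap_iE_i$, and therefore in some $F_i$.
\end{proof}

Let $Z_i=\{y\in Y_i\cap Y_i^*:\ r_i(y)<1/m\}$. By Claim \ref{c.two}, $Z_i$ is an $N_i$--invariant Borel set, $\bigcap_iZ_i=\emptyset$, and
$$
\mu(Y_i\setminus Z_i)\le2\gamma+mP(F_i).
$$
Choose a compact set $D_i\subset Z_i$ with $\mu(Z_i\setminus D_i)\le\gamma$, and put $C_i=N_iD_i$. This is a compact $N_i$--invariant subset of $Z_i$. By Lemma \ref{l.scale},
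$$
\sum_i\mu(Y_i\setminus C_i)\le4m\gamma+2m\rho_m(\delta')\le4m\gamma+2m\Big(1+\frac{2m\gamma}{\delta}\Big)\rho_m(\delta),
$$
which is less than $\epsilon$ when $\gamma$ is small.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.main}

By Theorem \ref{t.simplex} there is a $\delta>0$ with $2m\rho_m(\delta)<\epsilon$. Fix any such $\delta$.

A left coset is a right coset of a conjugate subgroup, so we may write $S=\Gamma s$, where $\Gamma$ is a closed subgroup of $G_1\times\cdots\times G_m$. The group $\Gamma$ acts on $S$ by left multiplication and preserves $\mu_S$. Let $\pi_i:S\to G_i$ be the projection, and put
$$
N_i=\{g\in\Gamma:\ g_i=1\},\qquad Y_i=\pi_i^{-1}(X_i).
$$
Then $N_i$ is a closed normal subgroup of $\Gamma$, and its orbits on $S$ are exactly the nonempty fibres of $\pi_i$. In particular, $Y_i$ is $N_i$--invariant.

Let $C_i$ be given by Lemma \ref{l.key}. The set $\pi_i(C_i)$ is compact, and $C_i=\pi_i^{-1}(\pi_i(C_i))$ by invariance. Set
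$$
X_i'=(X_i\cap S_i)\setminus\pi_i(C_i).
$$
These are Borel sets with $\sum_i\mu_i(X_i')=\sum_i\mu_S(Y_i\setminus C_i)\le\epsilon$. A solution in $\prod_i(X_i\setminus X_i')$ would belong to $\bigcap_iC_i$, which is empty. \qed

\medskip

Let us explain how the earlier results follow. Over an abelian group of order $n$, a solvable system of $k$ linear equations has at least $n^{m-k}$ solutions, and $|X_i'|\le\mu_i(X_i')\,n$. This gives \cite[Theorem 1]{KSV13} for all matrices. In the same way, the Haar measure of $X_i'$ in a compact group $G_i$ is at most $\mu_i(X_i')$, which gives the removal lemma of \cite{CSV} for all matrices. As in \cite{Vena}, when $\delta<1$ we can also require that $X_i'=\emptyset$ whenever $X_i\supset S_i$. For this, choose an index $j$ with $X_j\not\supset S_j$, replace each such pair $(N_i,Y_i)$ by a copy of $(N_j,Y_j)$, and intersect the compact sets obtained from $Y_j$ and its copies.

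Lemma \ref{l.key} also contains the nonabelian results of \cite{KSV09}. After a translation, the solution sets considered there consist of the tuples $(a_u^{-1}a_v)_{uv}$, where $uv$ runs over the arcs of a directed graph with vertex set $V$, and $a\in G^V$. The group $\Gamma=G^V$ acts on these tuples by $x_{uv}\mapsto g_ux_{uv}g_v^{-1}$. The fibres of the coordinate $x_{uv}$ are the orbits of the normal subgroup $\{g:\ g_u=g_v=1\}$, so the proof above applies.

The usual argument gives a counting theorem of Szemer\'edi type.

\begin{corollary}\label{cor.count}
Let $G$ be a compact group and let $S$ be a closed subgroup of $G^m$ which contains the diagonal. If $\delta>0$ and $X\subset G$ is a Borel set of Haar measure greater than $2m\rho_m(\delta)$, then $\mu_S(S\cap X^m)>\delta$.
\end{corollary}

\begin{proof}
Each $\mu_i$ is the Haar measure of $G$. If the conclusion failed, Theorem \ref{t.main} would give sets $X_i'$ which destroy all solutions in $X^m$ and whose union has smaller measure than $X$. But for $g\in X\setminus\bigcup_iX_i'$ the solution $(g,\ldots,g)$ survives.
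\end{proof}

\section{Proof of Theorem \ref{t.sharp}}\label{s.sharp}

By the definition of $\rho_m$ and Lemma \ref{l.blowup}, there are distinct primes $p_1,\ldots,p_m$ and a hypergraph $K$ with parts $V_j=\z_{p_j}$ such that $t(K)\le\delta$ and $\tau(K)>\epsilon$. Let $n=p_1\cdots p_m$ and identify $\z_n$ with $\prod_j\z_{p_j}$.

Modulo $p_j$, consider the $m-2$ independent equations which say that the unknowns $x_i$ with $i\ne j$ are all equal. Add two rows to their matrix so as to obtain an element of $SL_m(\z_{p_j})$. By the Chinese remainder theorem these $m$ matrices define an element of $SL_m(\z_n)$. The reduction $SL_m(\z)\to SL_m(\z_n)$ is onto, since the latter group is generated by elementary matrices. Let $A$ consist of the first $m-2$ rows of a lift. The Laplace expansion of the determinant of the lift shows that $d_{m-2}(A)=1$.

By construction, the solutions of $Ax=0$ in $\z_n$ correspond bijectively to the pairs $(v,z)\in\z_n\times\z_n$ through
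$$
x_i=(v^{(i)},z_i)\in\Big(\prod_{j\ne i}\z_{p_j}\Big)\times\z_{p_i}=\z_n.
$$
Let $X_i=E_i\times\z_{p_i}$. A solution lies in $\prod_iX_i$ exactly when $v$ is a simplex of $K$, so there are $t(K)n^2\le\delta n^2$ such solutions.

Suppose that the sets $X_i'\subset X_i$ destroy all of them. Then, for every $z$, the sets $F_i^z=\{e\in E_i:\ (e,z_i)\in X_i'\}$ form a cover of $K$. The average over $z$ of the cost of this cover is $\sum_i|X_i'|/n$. Hence $\sum_i|X_i'|\ge\tau(K)n>\epsilon n$. \qed

\section{On the condition on the solution set}\label{s.words}

In a nonabelian group, the solutions of an equation given by a word need not form a coset. We show in this section that the removal lemma can then fail. We shall find a statistic which changes by almost the same amount along nearly all solutions, but by a very different amount along a sparse and evenly spread family of solutions. The sets are defined through a sum of many independent terms, in the spirit of the niveau sets of Ruzsa \cite{Ruzsa}.

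Let $R$ be a finite commutative ring, let $C$ be a cyclic subgroup of its group of units $R^\times$, and let $H=R\rtimes C$. We regard the additive group of $R$ as a normal subgroup of $H$, and write $\bar y\in C$ for the image of $y\in H$. Thus conjugation by $y$ acts on $R$ as multiplication by $\bar y$. Let $U$ be the set of units inside the normal subgroup $R$, and put $\kappa=|U|/|H|$.

Fix $\theta\in R^\times$, of multiplicative order $L$. Multiplication by $\theta$ splits $U$ into cycles of length $L$. So there is a map $\phi:H\to\z_L$ which vanishes outside $U$ and satisfies $\phi(\theta a)=\phi(a)+1$ for $a\in U$. For a positive integer $q$, define
$$
G=H^q,\qquad\Phi(x)=\sum_{j=1}^q\phi(x_j)\quad(x\in G).
$$
For an integer $a$, or a residue modulo $L$, let $\|a\|$ be the distance from $a/L$ to the nearest integer. Put $B(r)=\{x\in G:\ \|\Phi(x)\|\le r\}$.

If $x\in G$ is uniformly distributed then, conditionally on having some coordinate in $U$, the value $\Phi(x)$ is uniform in $\z_L$. Below, $\kappa$ will be a positive constant while $L$ and $q$ tend to infinity. Hence, for fixed $0<r<1/2$,
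\begin{equation}\label{eq:ball}
|B(r)|=(2r+o(1))|G|.
\end{equation}

We shall use words $w$ in $x$, $y$ and possibly a third letter, whose values in $H$ satisfy, for some function $e:C\to\z$,
\begin{equation}\label{eq:prop}
\bar w=\bar x\ \text{ always},\qquad w=\theta^{e(\bar y)}x\ \text{ whenever }x\in R.
\end{equation}
The last product is taken in the ring $R$. For such a word, $w\in U$ if and only if $x\in U$. Therefore its values in $G$ satisfy
\begin{equation}\label{eq:shift}
\Phi(w)-\Phi(x)\equiv\Delta\pmod L,\qquad\text{where }\Delta=\sum_{j=1}^q1_U(x_j)\,e(\bar y_j).
\end{equation}

We begin with a short equation, for which even the analogue of Corollary \ref{cor.count} is false.

\begin{proposition}\label{p.dihedral}
In every group, the equation $x_3=x_1^2x_2x_1^{-1}x_2^{-1}$ is satisfied by all triples $(g,g,g)$. For every $\delta>0$ there are a direct power $G$ of a dihedral $2$--group and a set $X\subset G$ with $|X|\ge(\frac12-\delta)|G|$ such that at most $\delta|G|^2$ of the $|G|^2$ solutions lie in $X^3$.
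\end{proposition}

\begin{proof}
The first assertion is immediate, and we may assume that $\delta<1/2$. Take $R=\z_{2^\ell}$, $C=\{\pm1\}$ and $\theta=3$, where $\ell$ is large. Then $L=2^{\ell-2}$ and $\kappa=1/4$. For $x\in R$ the word $w=x^2yx^{-1}y^{-1}$ takes the value $(2-\bar y)x$. So \eqref{eq:prop} holds with $e(1)=0$ and $e(-1)=1$.

Let $q=4L$, $\gamma=\delta/3$ and $X=B(\frac14-\gamma)$. By \eqref{eq:ball}, $X$ has the required size. For independent uniform $x,y\in G$, the variable $\Delta$ is binomial with parameters $q$ and $1/8$. It has mean $L/2$ and variance at most $L/2$. If $x$ and $w$ both lie in $X$, then $\|\Delta\|\le\frac12-2\gamma$ by \eqref{eq:shift}, and so $|\Delta-L/2|\ge2\gamma L$. By Chebyshev's inequality this has probability at most $1/(8\gamma^2L)$, which is less than $\delta$ for large $\ell$.
\end{proof}

The word just used is not primitive, and to obtain a primitive one we replace $2-T$ by a unit of an integral group ring. Let $\zeta=e^{2\pi i/5}$, and from now on take
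$$
R=\z[\zeta]/(5^\ell),\qquad C=\langle\zeta\rangle,\qquad\theta=\zeta+\zeta^{-1}-1.
$$
The group $C$ has order $5$. The ring $R$ is local with residue field of order $5$, so $\kappa=4/25$. Expanding the product shows that $\theta(\zeta^2+\zeta^{-2}-1)=1$, so $\theta$ is a unit. As a complex number, $\theta=(\sqrt5-3)/2$ is not a root of unity. Since $\bigcap_\ell5^\ell\z[\zeta]=0$, it follows that $L\to\infty$ as $\ell\to\infty$.

Consider the Laurent polynomials
$$
u=T+T^{-1}-1,\qquad u^*=T^2+T^{-2}-1,\qquad\lambda=T^{-1}-1.
$$
We have $(1-T)\lambda=u-1$. For $s\in C$ we have $u(s)u^*(s)=1$ and $u(s)=\theta^{e(s)}$, where
\begin{equation}\label{eq:e}
e(1)=0,\qquad e(\zeta^{\pm1})=1,\qquad e(\zeta^{\pm2})=-1.
\end{equation}

The next proof realizes Whitehead's factorization of the matrix $\mathrm{diag}(u,u^{-1})$ into elementary matrices by automorphisms of a free group. Linear actions of this kind are studied in general by Grunewald and Lubotzky \cite{GL}.

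\begin{lemma}\label{l.word}
There is a free basis $w,y,w'$ of the free group on $x,y,z$ such that, for every $\ell\ge1$, the following hold.
\begin{itemize}
\item[{\rm(i)}] The map $\Psi(x,y,z)=(w,y,w')$ of $H^3$ sends each coset of $R^3$ bijectively onto itself.
\item[{\rm(ii)}] The word $w$ satisfies \eqref{eq:prop}, with $e$ given by \eqref{eq:e}.
\end{itemize}
\end{lemma}

\begin{proof}
For a word $a$ and an integer Laurent polynomial $f=\sum_if_iT^i$, let $a^f=\prod_iy^ia^{f_i}y^{-i}$, with the factors in increasing order of $i$. Put $c=zyz^{-1}y^{-1}$ and consider the substitutions
$$
\alpha_f(x,y,z)=(c^fx,\,y,\,z),\qquad\beta_f(x,y,z)=(x,\,y,\,x^fz).
$$
Each multiplies one entry by a word in the other two. Hence it is a bijection on the triples of any group, and it takes free bases to free bases. Define
$$
\Psi=\alpha_{-\lambda u}\circ\beta_{-u^*}\circ\alpha_\lambda\circ\beta_1,
$$
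where $\beta_1$ is applied first, and write $\Psi(x,y,z)=(w,y,w')$.

In an abelian group, $\alpha_f$ is the identity and $\beta_f$ multiplies $z$ by $x^{f(1)}$. Since $u^*(1)=1$, the bijection $\Psi$ induces the identity on $C^3$. This proves (i) and shows that $\bar w=\bar x$.

Now evaluate in $H$, with $x\in R$ and $\bar y=s$. The commutator $c$ lies in $R$, and $a^f=f(s)a$ for every $a\in R$. The map $\beta_f$ replaces $c$ by $x^f\cdot c\cdot y(x^f)^{-1}y^{-1}$. So the two substitutions keep the first entry in $R$, and they act on the pair $(x,c)\in R^2$ by
$$
\alpha_f:(x,c)\mapsto(x+f(s)c,\ c),\qquad\beta_f:(x,c)\mapsto(x,\ c+(1-s)f(s)x).
$$
With all polynomials evaluated at $s$, the four steps of $\Psi$ are
\begin{align*}
(x,c)&\mapsto(x,\ c+(1-s)x)\mapsto(ux+\lambda c,\ c+(1-s)x)\\
&\mapsto(ux+\lambda c,\ u^*c)\mapsto(ux,\ u^*c).
\end{align*}
Here we used $(1-s)\lambda=u-1$ and $uu^*=1$. Thus $w=u(s)x=\theta^{e(s)}x$.
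\end{proof}

\begin{proof}[Proof of Theorem \ref{t.false}]
Let $w$ be the word of Lemma \ref{l.word}. Assume that $\delta<1/2$, and put $\gamma=\delta/5$ and $q=\lfloor L/(2\kappa)\rfloor\le4L$. The group $G=H^q$ is a metabelian $5$--group. Set
$$
X_1=B(\tfrac14-\gamma),\qquad X_2=X_3=G,\qquad X_4=G\setminus B(\tfrac14+\gamma).
$$
We write solutions as $(x,y,z,w)$, and all asymptotics refer to $\ell\to\infty$.

First let $x,y,z\in G$ be independent and uniform. Since $\sum_{s\in C}e(s)=0$, the sum $\Delta$ in \eqref{eq:shift} has mean $0$ and variance at most $q$. If $x\in X_1$ and $w\in X_4$, then $|\Delta|\ge2\gamma L$. By Chebyshev's inequality, the number of solutions in $\prod_iX_i$ is at most $n^3/(\gamma^2L)$. This is less than $\delta n^3$ for large $\ell$.

Next we choose a solution at random in another way. Let
$$
Q=\{(x,y,z)\in H^3:\ \bar y=\zeta\bar x\},
$$
and pick the triples $(x_j,y_j,z_j)$, $j\in[1,q]$, independently and uniformly from $Q$. Each of $x$, $y$ and $z$ is then uniform in $G$. The set $Q$ is a union of cosets of $R^3$, so $\Psi$ permutes it by Lemma \ref{l.word}(i). Hence $w$ has the same distribution as $x$, and it is also uniform in $G$.

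Now $x_j\in U$ forces $\bar y_j=\zeta$, so $\Delta=\sum_j1_U(x_j)$. This variable has mean $\kappa q=L/2+O(1)$ and variance at most $4L$. Therefore $|\Delta-L/2|<\gamma L$ with probability $1-o(1)$. If this happens and $x\in B(\frac14-2\gamma)$, then $x\in X_1$ and, by \eqref{eq:shift},
$$
\|\Phi(w)\|>\tfrac12-\gamma-(\tfrac14-2\gamma)=\tfrac14+\gamma,
$$
so $w\in X_4$. By \eqref{eq:ball}, our random solution lies in $\prod_iX_i$ with probability at least $\frac12-4\gamma-o(1)$.

Suppose that the sets $X_i'$ destroy all solutions in $\prod_iX_i$. The $i$--th entry of the random solution lies in $X_i'$ with probability $|X_i'|/n$. Hence
$$
\sum_{i=1}^4\frac{|X_i'|}{n}\ge\frac12-4\gamma-o(1),
$$
and the right side exceeds $\frac12-\delta$ for large $\ell$.
\end{proof}

The repetition of letters in $w$ is not the cause of the failure. Give each occurrence of a letter its own new unknown, ranging over $G$, and add an equation identifying it with the original one. The same proof then gives a counterexample in which each unknown occurs at most once in each equation, with exponent $\pm1$. So the hypothesis of strong graph representability cannot be omitted from \cite[Theorem 4]{KSV09}.

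On the other hand, the use of many factors is essential. Suppose that $G$ has an abelian normal subgroup $M$ of index $r$. On each of the $r^m$ cosets of $M^m$, a system of $k$ word equations becomes an affine system over $M$, which has either no solution or at least $|M|^{m-k}$ solutions. Applying Theorem \ref{t.main}, or Vena's theorem, to each coset gives a removal lemma for the system, with $\delta$ depending only on $\epsilon$, $m$ and $r$. The groups in our examples have derived length two but unbounded nilpotency class. We do not know whether equations such as \eqref{eq:word}, with $w$ primitive, satisfy a removal lemma in nilpotent groups of bounded class.

\end{document}
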